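\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\bB{\mathbf B}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\sE{\mathsf E}
\newcommand\sF{\mathsf F}
\newcommand\sG{\mathsf G}
\newcommand\Pf{\mathrm{Pf}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\GSp{\mathrm{GSp}}
\newcommand\GL{\mathrm{GL}}
\newcommand\MF{\mathrm{MF}}
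\newcommand\Br{\mathsf{DB}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\isoto{\xrightarrow{\ \sim\ }}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{Pfaffian duality from a Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rennemo and Segal proved that projectively dual Pfaffian varieties, attached to a vector space of odd dimension, have homologically projectively dual non-commutative resolutions. They deduced this from a categorical form of Hori's duality. We give a short proof of both theorems. The square of a Dirac operator shows that the two resolutions are Koszul dual, and general homological algebra does the rest. The proof of Hori's duality gives an explicit kernel, and also works in even dimension.
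\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex vector space $V$ of dimension $v$, and positive integers $s$ and $q$. The bivectors of rank at most $2s$ and the 2-forms of rank at most $2q$ form Pfaffian varieties
$$\Pf_s\subset\P(\wedge^2V)\qquad\text{and}\qquad\Pf_q\subset\P(\wedge^2V^\vee).$$
When $v=2s+2q+1$ they are projectively dual. They are singular in general, but \v Spenko and Van den Bergh \cite{SV} equipped them with sheaves of algebras $A$ and $B$ which are non-commutative crepant resolutions. Kuznetsov \cite{KuLines} had conjectured that suitable resolutions would satisfy Homological Projective Duality (HPD) \cite{KuHPD}, and Rennemo and Segal \cite{RS} proved that these ones do. We give a new proof of their theorem.

\begin{thm}\label{thm:HPD}
Suppose that $v=2s+2q+1$.
\begin{enumerate}
\item There are Lefschetz decompositions
$$D^b(\Pf_s,A)=\langle\cA,\dots,\cA(sv-1)\rangle,\qquad D^b(\Pf_q,B)=\langle\cB,\dots,\cB(qv-1)\rangle.$$
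Here $\cA$ and $\cB$ are generated by the projective graded modules whose generators lie in two fixed consecutive degrees.
\item $(\Pf_s,A)$ is HP dual to $(\Pf_q,B)$. That is, put $\P=\P(\wedge^2V)$ and let $\cH\subset\Pf_q\times\P$ be the universal hyperplane section. Then a kernel on $\Pf_s\times_\P\cH$ embeds $D^b(\Pf_s,A)$ in $D^b(\cH,B)$, and
$$D^b(\cH,B)=\big\langle D^b(\Pf_s,A),\ \cB(1)\boxtimes D^b(\P),\ \dots,\ \cB(qv-1)\boxtimes D^b(\P)\big\rangle.$$
\item Let $L\subset\wedge^2V^\vee$ have dimension $l$, and let its annihilator $L^\perp$ have dimension $l'$. If the two linear sections have the expected dimensions, then for some category $\cC_L$ we have
\begin{align*}
D^b(\Pf_q\cap\P L,\,B|_{\P L})&=\big\langle\cC_L,\ \cB(l'),\dots,\cB(qv-1)\big\rangle,\\
D^b(\Pf_s\cap\P L^\perp,\,A|_{\P L^\perp})&=\big\langle\cA(1-sv),\dots,\cA(-l),\ \cC_L\big\rangle.
\end{align*}
The same holds for every $L$ if we replace the left-hand sides by the brane categories $\Br(\cY^{ss}_{L^\perp},W)$ and $\Br(\cX^{ss}_L,W')$ of Section \ref{sec:algebras}.
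\item If $L$ is generic of dimension $sv$, then $A$ and $B$ restrict to non-commutative crepant resolutions of the two sections. Their derived categories are equivalent, and are Calabi--Yau of dimension $2qs-1$.
\end{enumerate}
\end{thm}

Behind this lies a duality between gauged linear sigma models, proposed by Hori \cite{Ho}. It is formulated in \cite{RS} as follows, and proved there for $v=2s+2q+1$.

\begin{thm}\label{thm:Hori}
Suppose that $v\le2s+2q+1$. For every $L\subset\wedge^2V^\vee$ there is an equivalence
$$\Br(\cX_L,W')\isoto\Br(\cY_{L^\perp},W).$$
It is given by the kernel \eqref{eq:kernel}, which lives on the derived fibre product of the two stacks over $[\wedge^2V/\C^*]$.
\end{thm}

The proof in \cite{RS} builds on \cite{ADS,ST}. It constructs a functor and its adjoint, proves an equivalence over the smooth locus by working in formal neighbourhoods, and extends it over the singularities by a Cohen--Macaulay argument. A deformation argument then introduces $L$, and HPD follows from two window theorems and the general theory of HPD. Rennemo and Segal observe at the end of the extension step that their result resembles Koszul duality. We prove a Koszul duality first, by direct calculation, and it replaces these steps. Our proofs of Theorems \ref{thm:HPD} and \ref{thm:Hori} use no result of \cite{RS}.

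\subsubsection*{Conventions}
Modules are left modules unless we say otherwise, and $(-)^\vee$ is the graded dual. For a dg algebra $E$, we write $D^b(E)$ for the derived category of graded dg modules whose total cohomology is finitely generated over $H^0(E)$. In a decomposition $\langle\cD_1,\cD_2\rangle$ there are no morphisms from $\cD_2$ to $\cD_1$.

\subsection{The algebras and the brane categories}\label{sec:algebras}

Let $S$ and $Q$ be symplectic vector spaces of dimensions $2s$ and $2q$, and put $n=s+q$. The letters $I,J,K$ will denote $s$-element subsets of $\{1,\dots,n\}$. Given $I$, define partitions $\gamma$ and $\delta$ by asking that $\gamma+(s,\dots,1)$ lists the elements of $I$, and that $\delta+(q,\dots,1)$ lists the remaining ones. Then $\gamma$ runs through the Young diagrams in an $s\times q$ rectangle, $\delta$ runs through those in a $q\times s$ rectangle, and $|\gamma|+|\delta|=sq$. Write $S_I$ and $Q_I$ for the irreducible representations of $\Sp(S)$ and $\Sp(Q)$ with these highest weights. They are self-dual. Put $\pi(I)=|\gamma|$ mod $2$.

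The two algebras are
$$A=\Big(\End\big(\textstyle\bigoplus_IS_I\big)\otimes\cO_{\Hom(S,V)}\Big)^{\Sp(S)},\qquad
B=\Big(\End\big(\bigoplus_IQ_I\big)\otimes\cO_{\Hom(V,Q)}\Big)^{\Sp(Q)},$$
graded by polynomial degree. Both have degree zero part $k=\bigoplus_I\C e_I$. The pieces $e_IA_me_J$ and $e_IB_me_J$ vanish unless $m\equiv\pi(I)+\pi(J)$ mod $2$.

Choose dual bases $u_j$ of $\wedge^2V^\vee$ and $u^j$ of $\wedge^2V$. The symplectic forms give quadratic maps $\Hom(S,V)\to\wedge^2V$ and $\Hom(V,Q)\to\wedge^2V^\vee$, whose components are central elements
$$\mu_j\in A_2\qquad\text{and}\qquad\nu^j\in B_2.$$
By classical invariant theory the $\mu_j$ generate the ring of $\Sp(S)$-invariant functions, which is the homogeneous coordinate ring of $\Pf_s$, and $A$ is a finite torsion-free module over it. The same holds for $B$. Write $a_j$ for the linear function $u_j$ on $L^\perp$, and $b^j$ for the linear function $u^j$ on $L$. Note that $\sum a_jb^j=0$.

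Hori's two models are the stacks
$$\cX_L=[\Hom(S,V)\times L\,/\,\GSp(S)],\qquad\cY_{L^\perp}=[\Hom(V,Q)\times L^\perp/\,\GSp(Q)],$$
with superpotentials $W'=\sum\mu_jb^j$ and $W=\sum\nu^ja_j$. The similitude groups scale $L$ and $L^\perp$ so that these are invariant. The R-charge has weight $2$ on $L$, weight $1$ on $\Hom(V,Q)$, and weight $0$ on the other factors. The brane category $\Br(\cX_L,W')\subset D^b(\cX_L,W')$ consists of the matrix factorizations built from representations whose restrictions to $\Sp(S)$ are sums of the $S_I$. Let $\cX_L^{ss}$ be the open substack where some $\mu_j$ is non-zero, and let $\Br(\cX^{ss}_L,W')$ be the subcategory generated by the restrictions of these factorizations. The definitions on the other side are the same, using $Q_I$ and $\nu^j$.

\subsection{An outline of the proof}

The representation $\bigoplus_IS_I\otimes Q_I$ is the spinor module of $S\otimes Q$. Clifford multiplication therefore gives an element of $A_1\otimes B_1$, and with it a Koszul complex $C$ linking $A$ to $B$. The one special fact that we need is that $C$ resolves $k$.

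The complex splits into pieces $C(I,J)$, and its differential is half of a Dirac operator. Squaring this operator shows that a Casimir element of $\GL(V)$ acts on the homology of $C(I,J)$ by
$$\sum_{i\in I}i^2-\sum_{j\in J}j^2.$$
This Casimir is strictly positive on any unwanted homology. But the first unwanted homology is symmetric in $I$ and $J$, whereas the displayed number is antisymmetric. So there is none.

It follows that the derived quotients of $A$ by $L$ and of $B$ by $L^\perp$ are Koszul dual, for all $L$ at once. This gives Theorem \ref{thm:Hori}. Koszul duality turns projective modules into simple ones, so the category of sheaves on one linear section is the singularity category of the cone over the other. Theorem \ref{thm:HPD} then follows by Orlov's argument \cite{Or}.

Several of the ideas are borrowed. Kuznetsov used Koszul duality to prove HPD for quadrics \cite{KuQuad}. Our operator is a super analogue of Kostant's cubic Dirac operator \cite{Ko}. Lemma \ref{lem:laplace} is a Laplacian formula of Kostant's type, which appears in \cite[\S5]{Ge} with symmetric and exterior powers interchanged. The comparison of one-sided and two-sided Koszul complexes is standard, see \cite[Ch.~2]{LV}. Proposition \ref{prop:criterion} is a form of curved Koszul duality \cite{Po}. Its simplest case is the linear Koszul duality of \cite{MR,Is,Sh}, which was adapted to these algebras in \cite{RS,Hi}. Finally, the spinor module plays the role of the kernel of \cite{ST}, whose fibre at the origin is computed in \cite{RS}.

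\section{Technical background}

\subsection{Factorizations as graded modules}

Put $\Gamma_A=A\otimes\cO_L$ and $\Gamma_B=B\otimes\cO_{L^\perp}$. We give them bidegrees $(p,r)$ by
$$\deg A_m=(m,0),\quad\deg a_j=(2,0),\quad\deg B_m=(0,m),\quad\deg b^j=(0,2),$$
and we call $p-r$ the \emph{weight}. Modules are bigraded and obey the \emph{parity rule}: the weights of $e_IM$ are congruent to $\pi(I)$ mod $2$.

Let $\Gamma$ be either algebra. A \emph{factorization} is a module $\Gamma\otimes_kN_0$ with a linear endomorphism $d$ of bidegree $(1,1)$ whose square is the superpotential. Write $\MF(\Gamma)$ for the homotopy category of finitely generated factorizations. Then
\begin{equation}\label{eq:dictionary}
\Br(\cX_L,W')=\MF(\Gamma_A)\qquad\text{and}\qquad\Br(\cY_{L^\perp},W)=\MF(\Gamma_B).
\end{equation}
Indeed, on the quotient of an affine space by a reductive group, morphisms between matrix factorizations are homotopy classes of maps. Tensoring with $\bigoplus S_I$ and taking $\Sp(S)$-invariant sections identifies the allowed bundles with the projective $\Gamma_A$-modules. The central torus and the R-charge give the gradings $p-r$ and $r$. The parity rule says that the action of $\Sp(S)\times\C^*$ descends to $\GSp(S)$. The other side is the same, after shifting weights by $sq$.

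Let $\Lambda=\wedge^\bullet(\wedge^2V^\vee)$, with generators in bidegree $(1,-1)$. On $\Lambda$, let $\theta_j$ be multiplication by $u_j$ and let $\iota^j$ be contraction with $u^j$. Their transposes on $\Lambda^\vee=\wedge^\bullet(\wedge^2V)$ are a contraction $\iota_j$ and a multiplication $\theta^j$. In the sign rule, $A$, $B$ and polynomial rings are even, while exterior generators and differentials are odd.

The derived quotient of $A$ by $L$ is the dg algebra
$$A_L=A\otimes\wedge^\bullet L,\qquad d=\textstyle\sum\mu_j\iota^j.$$
Its cohomological degree is $r$, and $d$ preserves weights. We define $B_{L^\perp}=B\otimes\wedge^\bullet L^\perp$ in the same way, with the roles of $p$ and $r$ exchanged.

\subsection{A criterion for Koszul duality}

In this subsection $W$ denotes the superpotential of $\Gamma$. For a factorization $N$, let $\widehat N$ be its completion with respect to the total degree in $\Gamma$, formed in each bidegree. If $p$ and $r$ are bounded below on $N$ then $\widehat N=N$. We need the usual construction of minimal models.

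\begin{lem}\label{lem:minimal}
Let $N=\Gamma\otimes_kN_0$ be a factorization, and suppose that the complex $N_0=k\otimes_\Gamma N$ has finite-dimensional cohomology $H$. Then $\widehat N$ is the direct sum of a contractible factorization and a factorization $N_{\min}$ on the module $\Gamma\otimes_kH$.
\end{lem}

\begin{proof}
Split the complex $N_0$ as $H\oplus U\oplus dU$. By completeness, $\widehat N$ is topologically freely generated by $H\oplus U\oplus d_NU$. The closed submodule generated by $U\oplus d_NU$ is preserved by $d_N$. It is contracted by the map $h$ with $h(d_Nu)=u$ and $h(u)=0$. If $f$ is the projection of modules onto it, then $d_Nhf+hfd_N$ is a projection onto it which commutes with $d_N$.
\end{proof}

Let $\Gamma^0$ be the part of $\Gamma$ with $r=0$, and let $F$ be the part with $p=0$. So $(\Gamma^0,F)$ is either $(A,\,k\otimes\cO_L)$ or $(k\otimes\cO_{L^\perp},\,B)$. Both $\Gamma^0$ and $F$ are also quotients of $\Gamma$ in which $W$ vanishes. In particular a factorization $N$ reduces to a complex $\overline N=\Gamma^0\otimes_\Gamma N$.

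Suppose that we are given the following data.
\begin{itemize}
\item A dg algebra $E$, in weights $\ge0$ and cohomological degrees $r\le0$, which contains $\Gamma^0$ as a subalgebra of cocycles. We require that $E=\Gamma^0\otimes_kE'$ as a left module, and that $H(E)$ is finite over $\Gamma^0$.
\item A differential on the bimodule $\cK=\Gamma\otimes_{\Gamma^0}E$ which makes it a factorization of $W$, obeys the Leibniz rule for the right action of $E$, and sends $1$ into $\Gamma_{r>0}\cK$.
\end{itemize}
If $N$ is a $\Gamma$-module with a differential squaring to $W$, then $\Psi N=\Hom_\Gamma(\cK,N)$ is a dg $E$-module. Evaluation at $1$ gives a $\Gamma^0$-linear chain map $\epsilon_N\colon\Psi N\to\overline N$.

\begin{prop}\label{prop:criterion}
Assume that $\Gamma^0$ has finite global dimension, and that $\epsilon_F\colon\Hom_\Gamma(\cK,F)\to k$ is a quasi-isomorphism. Then $\epsilon_N$ is a quasi-isomorphism for all $N\in\MF(\Gamma)$, and $\Psi\colon\MF(\Gamma)\to D^b(E)$ is an equivalence.
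\end{prop}

\begin{proof}
Filter $N$ by $N^t=\Gamma_{p\ge t}N$. Each $N^t/N^{t+1}$ is a finitely generated projective $F$-module on which $d^2=0$. Since $d$ raises $p$ and $F$ preserves it, this is an iterated extension of shifted summands of $F$. All these extensions stay exact under $\Psi$ and under reduction, so $\epsilon$ is a quasi-isomorphism for each $N/N^t$. In each bidegree, $\epsilon_N$ is the limit of these maps along surjective towers, so it is a quasi-isomorphism too. In particular $\Psi N\in D^b(E)$.

If $\Psi N\simeq0$, then $\overline N$ is a bounded acyclic complex of projectives. Hence $k\otimes_\Gamma N$ is acyclic, and $N\simeq0$ by Lemma \ref{lem:minimal}. It is now enough to find a fully faithful left adjoint to $\Psi$.

Take $M\in D^b(E)$. We may assume that $M$ is semi-free, with weights bounded below and cohomological degrees bounded above. Write $M=\Gamma^0\otimes_kN_0$, and put
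$$N=\cK\otimes_EM=\Gamma\otimes_kN_0.$$
The complex $N_0$ computes $k\otimes^L_{\Gamma^0}M$, so its cohomology is finite-dimensional and Lemma \ref{lem:minimal} applies. Every $N'\in\MF(\Gamma)$ is complete, so maps $N\to N'$ are the same as continuous maps $\widehat N\to N'$. Therefore
$$\Hom_{D^b(E)}(M,\Psi N')=H^0\Hom_\Gamma(N,N')=\Hom_{\MF(\Gamma)}(N_{\min},N'),$$
and $M\mapsto N_{\min}$ is left adjoint to $\Psi$.

The unit $M\to\Psi N_{\min}$, followed by $\epsilon$, is up to signs the reduction $M=\overline N\to\overline{N_{\min}}$ of the projection. Completion does not change $\Gamma^0\otimes_kN_0$, because the weights of $N_0$ are bounded below. So this reduction is a homotopy equivalence, and the unit is an isomorphism.
\end{proof}

\subsection{Spinors}\label{sec:spinors}

Let $U=S^\vee\oplus Q^\vee$, with a symplectic form which is a non-zero multiple of the given one on each summand. Put $G=\Sp(S)\times\Sp(Q)$, with Lie algebra $\fk$. Then
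$$\fg=\mathfrak{sp}(U)=\fk\oplus\fp,\qquad\fp\cong\Hom(S,Q),$$
is a symmetric pair of equal rank. We use the invariant form $\frac12\operatorname{tr}(XY)$. The Casimir $\Omega_\fg$ then has eigenvalue $|\lambda+\rho|^2-|\rho|^2$ for the highest weight $\lambda$, where $\rho=(n,\dots,1)$ and the norm is the standard one. The same formula holds for $\Omega_\fk$, with $\rho_\fk=(s,\dots,1;q,\dots,1)$.

The Clifford algebra of $\fp$ has a unique simple module $\Delta$, since $\dim\fp$ is even. Write $\kappa(X)$ for the action of $X\in\fp$, so that $\kappa(X)^2=(X,X)$. There is a unique action of $G$ on $\Delta$ which makes $\kappa$ equivariant. We use two results of Parthasarathy \cite{Pa}, see also \cite[Ch.~2--3]{HP}.

First, $\Delta$ is multiplicity-free, with highest weights $\rho'-\rho_\fk$, where $\rho'$ runs through the $\fk$-dominant Weyl translates of $\rho$. These translates are the shuffles of $(n,\dots,1)$, so
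\begin{equation}\label{eq:spinors}
\Delta=\textstyle\bigoplus_KS_K^\vee\otimes Q_K.
\end{equation}
Second, let $X_i$ be an orthonormal basis of $\fp$. For any $\fg$-module $\cF$, the operator $D=\sum\kappa(X_i)\otimes X_i$ on $\Delta\otimes\cF$ satisfies
\begin{equation}\label{eq:partha}
D^2=\Omega_\fg-\Omega_\fk+|\rho|^2-|\rho_\fk|^2.
\end{equation}
Here $\fg$ acts on $\cF$ and $\fk$ acts diagonally.

We write $\sigma$ for the action of $-1\in\Sp(S)$ on $\Delta$. It equals $(-1)^{\pi(K)}$ on the $K$th summand, and it anticommutes with every $\kappa(X)$.

\section{The affine duality}

Throughout this section $v\le2n+1$.

\subsection{The Dirac operator}

We apply \eqref{eq:partha} to
$$\cF=\Sym(U\otimes V)\otimes\Lambda^\vee.$$
This is a polynomial representation of $\GL(V)$. Let $w$ be its degree operator, let $\Omega_V$ be the Casimir of $\mathfrak{gl}(V)$ for the trace form, and put
$$\square=\Omega_V+(2n+1-v)\,w.$$
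On the irreducible representation given by a partition $\lambda$, the operator $\Omega_V$ acts by $\sum_a\lambda_a^2+\sum_{a<b}(\lambda_a-\lambda_b)$. Therefore
\begin{equation}\label{eq:positive}
\text{the eigenvalues of $\square$ are strictly positive wherever $w>0$.}
\end{equation}
This is our only use of the bound on $v$.

Choose a basis of $V$, and a Darboux basis of $U$ adapted to its two summands. These give generators $z_{ia}$ of $\Sym(U\otimes V)$, where $i=\pm1,\dots,\pm n$ and $a=1,\dots,v$. Write $\partial_{ia}$ for the partial derivatives and $\varepsilon_i$ for the sign of $i$. We index the basis of $\wedge^2V$ by pairs $j=(a<b)$, and extend $\theta^{ab}$ and $\iota_{ab}$ antisymmetrically. Define
$$m_{ab}=\sum_i\varepsilon_iz_{ia}z_{-i,b},\qquad\nabla_{ab}=\sum_i\varepsilon_i\partial_{ia}\partial_{-i,b},$$
$$\tau=\sum_{a<b}m_{ab}\iota_{ab},\qquad\tau^*=\sum_{a<b}\nabla_{ab}\theta^{ab}.$$
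Both $\tau$ and $\tau^*$ commute with $\fg$ and square to zero.

\begin{lem}\label{lem:laplace}
On $\cF$ we have $2(\tau\tau^*+\tau^*\tau)=\square-\Omega_\fg$.
\end{lem}

\begin{proof}
Let $N_z$ and $N_\theta$ be the symmetric and exterior degrees, so that $w=N_z+2N_\theta$. Put
$$\sE_{ab}=\sum_iz_{ia}\partial_{ib},\quad\sF_{ab}=\sum_c\theta^{ac}\iota_{bc},\quad\sG_{ij}=\sum_az_{ia}\partial_{ja},\quad P=\sum_{a<b}m_{ab}\nabla_{ab}.$$
The two Casimirs are
$$\Omega_V=\sum(\sE_{ab}+\sF_{ab})(\sE_{ba}+\sF_{ba}),\qquad\Omega_\fg=\sum\sG_{ij}\sG_{ji}-\sum\varepsilon_i\varepsilon_j\sG_{ij}\sG_{-i,-j}.$$
Moving derivatives and contractions to the right gives
\begin{align*}
\textstyle\sum\sG_{ij}\sG_{ji}&=\textstyle\sum\sE_{ab}\sE_{ba}+(2n-v)N_z,\\
\textstyle\sum\varepsilon_i\varepsilon_j\sG_{ij}\sG_{-i,-j}&=2P-N_z,\\
\textstyle\sum\sF_{ab}\sF_{ba}&=2(v-1)N_\theta-\textstyle\sum\theta^{ac}\theta^{bd}\iota_{bc}\iota_{ad}.
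\end{align*}
The quartic sum vanishes, since it changes sign under $a\leftrightarrow c$, $b\leftrightarrow d$. Hence
$$\square-\Omega_\fg=2P+2\textstyle\sum\sE_{ab}\sF_{ba}+4nN_\theta.$$
On the other hand
$$[\nabla_{cd},m_{ab}]=\delta_{ac}\sE_{bd}+\delta_{bd}\sE_{ac}-\delta_{bc}\sE_{ad}-\delta_{ad}\sE_{bc}+2n(\delta_{ac}\delta_{bd}-\delta_{bc}\delta_{ad}),$$
and so
\[\tau\tau^*+\tau^*\tau=P+\sum_{a<b,\ c<d}[\nabla_{cd},m_{ab}]\,\theta^{cd}\iota_{ab}=P+\sum\sE_{ab}\sF_{ba}+2nN_\theta.\qedhere\]
\end{proof}

Our Dirac operator on $\Delta\otimes\cF$ is
$$\mathbf D=D-\sigma(\tau+2\tau^*).$$
It commutes with $G\times\GL(V)$. Its two terms anticommute, so when we add \eqref{eq:partha} to Lemma \ref{lem:laplace} we obtain
\begin{equation}\label{eq:square}
\mathbf D^2=\square-\Omega_\fk+|\rho|^2-|\rho_\fk|^2.
\end{equation}

Define the \emph{homological degree} to be the degree in $S^\vee\otimes V$ plus the exterior degree. Each term of $\mathbf D$ changes it by $\pm1$, so $\mathbf D=d+h$, where $d$ lowers it and $h$ raises it. The right-hand side of \eqref{eq:square} preserves it. Therefore
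\begin{equation}\label{eq:homotopy}
d^2=0\qquad\text{and}\qquad dh+hd=\mathbf D^2.
\end{equation}

To interpret $d$, observe that $\Sym(U\otimes V)=\cO_{\Hom(S,V)}^\vee\otimes\cO_{\Hom(V,Q)}$. This is a faithful module over the functions on $\Hom(S,V)\times\Hom(V,Q)$, with the functions on the first factor acting by differentiation. Split $m_{ab}$ and $\nabla_{ab}$ into their $S$ and $Q$ parts. We scale the forms on the two summands of $U$ so that $\nu^{ab}$ acts as $m^Q_{ab}$ and $\mu_{ab}$ acts as $-2\nabla^S_{ab}$. Then
\begin{equation}\label{eq:d}
d=c+\sigma\textstyle\sum_j(\mu_j\theta^j-\nu^j\iota_j),
\end{equation}
where $c$ is the part of $D$ that turns a factor of $S^\vee$ into a factor of $Q^\vee$.

The operator $c$ is a $G$-invariant bilinear function of $(x,y)\in\Hom(S,V)\times\Hom(V,Q)$ with values in $\End(\Delta)$. Up to a scalar it is $\kappa(y\circ x)$. The equation $d^2=0$ says that
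\begin{equation}\label{eq:csquare}
c^2=\textstyle\sum_j\mu_j\nu^j.
\end{equation}
By \eqref{eq:spinors} we may write
$$c=\textstyle\sum_i\alpha_i\otimes\beta_i\ \in\ \bigoplus_{K,K'}e_{K'}A_1e_K\otimes e_KB_1e_{K'}.$$

\subsection{Exactness of the Koszul complex}

Consider the multiplicity spaces
$$C(I,J)=(S_I\otimes Q_J^\vee\otimes\Delta\otimes\cF)^G=\bigoplus_K(e_KAe_I)^\vee\otimes\Lambda^\vee\otimes e_KBe_J.$$
They are complexes under $d$, and their direct sum is
$$C=\Hom_k(A\otimes\Lambda,\,B).$$
In this description $(cf)(\xi)=\sum\beta_if(\alpha_i\xi)$. So $C$ is a complex of projective right $B$-modules, and its part with $w=0$ is $k$.

\begin{thm}\label{thm:exact}
The projection $C\to k$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Put $\eta(I)=\sum_{i\in I}i^2$. On $S_I\otimes Q_J$ we have
$$\Omega_\fk+|\rho_\fk|^2=\eta(I)+\big(|\rho|^2-\eta(J)\big).$$
So \eqref{eq:square} and \eqref{eq:homotopy} show that $\square$ acts on the homology of $C(I,J)$ by $\eta(I)-\eta(J)$.

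Suppose that $C$ has homology in some degree $w=m>0$, and take $m$ minimal. We claim that for all $I$ and $J$ there is a $\GL(V)$-equivariant isomorphism
\begin{equation}\label{eq:symmetry}
H(C(I,J))_{w=m}\cong H(C(J,I))_{w=m}.
\end{equation}
Then $\square$ acts on this space both by $\eta(I)-\eta(J)$ and by its negative. By \eqref{eq:positive} the space is zero, which is a contradiction.

To prove the claim we use the two-sided complex
$$\widetilde C=\bigoplus_{K,K'}Be_{K'}\otimes(e_KAe_{K'})^\vee\otimes\Lambda^\vee\otimes e_KB.$$
Omitting the factor $\Lambda^\vee$, define commuting operators
\begin{align*}
c_R(\beta\otimes\varphi\otimes\beta')&=\textstyle\sum_i\beta\otimes\varphi(\alpha_i\,\cdot\,)\otimes\beta_i\beta',\\
c_L(\beta\otimes\varphi\otimes\beta')&=\textstyle\sum_i\beta\beta_i\otimes\varphi(\,\cdot\,\alpha_i)\otimes\beta'.
\end{align*}
Let $\nu^j_L$ and $\nu^j_R$ multiply the left and right copies of $B$ by $\nu^j$. Let $t$ be the degree in $A^\vee$, and put $\varepsilon=(-1)^t$. The differential is
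$$\tilde d=c_R-\varepsilon c_L+\varepsilon\textstyle\sum_j\big(\mu_j\theta^j-(\nu_R^j-\nu_L^j)\iota_j\big).$$
Its three terms anticommute. By \eqref{eq:csquare} their squares are $\sum\mu_j\nu^j_R$, $-\sum\mu_j\nu^j_L$ and $-\sum\mu_j(\nu_R^j-\nu_L^j)$, so $\tilde d^2=0$.

We now identify the two reductions of $\widetilde C$. On each of the pieces below $\varepsilon$ agrees with $\sigma$ up to a constant sign, which is removed by conjugating with $(-1)^{N_\theta}$. Firstly,
$$e_I(k\otimes_B\widetilde C)e_J\cong C(I,J)$$
by inspection. Secondly,
$$e_I(\widetilde C\otimes_Bk)e_J=(S_J^\vee\otimes Q_I\otimes\Delta^\vee\otimes\cF)^G,$$
with differential $-\varepsilon c_L+\varepsilon\sum(\mu_j\theta^j+\nu^j\iota_j)$. Conjugation by $(-1)^{t(t-1)/2}$ turns this into the negative of $c_L+\varepsilon\sum(\mu_j\theta^j-\nu^j\iota_j)$. Here $c_L$ is obtained from $c$ by transposing each $\kappa(X)$. But the transposes make $\Delta^\vee$ a simple Clifford module, so it is $G$-equivariantly isomorphic to $\Delta$ by the uniqueness statements of Section \ref{sec:spinors}. Hence the second reduction is isomorphic to $C(J,I)$.

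Multiplication $B\otimes_kB\to B$, on the part of $\widetilde C$ with $t=N_\theta=0$, defines a surjective chain map $\widetilde C\to B$. Its kernel $M$ is a complex of bimodules which are projective on each side. The reductions $k\otimes_BM$ and $M\otimes_Bk$ are the parts with $w>0$ of the two reductions above, so both are acyclic for $w<m$.

Filter $M$ by the subcomplexes $B_{\ge i}M$. In degree $w=m$ the graded pieces are $B_i\otimes_k(k\otimes_BM)_{w=m-i}$, and these are acyclic for $i>0$. So $M\to k\otimes_BM$ is a quasi-isomorphism in degree $m$, and by the same argument so is $M\to M\otimes_Bk$. Thus both sides of \eqref{eq:symmetry} are isomorphic to $H(e_IMe_J)_{w=m}$.
\end{proof}

In passing we recover a result of \cite{SV}.

\begin{cor}\label{cor:gldim}
The algebras $A$ and $B$ have finite global dimension.
\end{cor}

\begin{proof}
By the theorem, $C\otimes_Bk$ computes $\operatorname{Tor}^B(k,k)$. It is dual to the Koszul complex of the $\mu_j$ on $A$, which has finite-dimensional homology because $A$ is finite over $\cO_{\wedge^2V}$. For $A$, exchange $(S,V)$ with $(Q,V^\vee)$.
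\end{proof}

\subsection{The equivalence and its kernel}

\begin{proof}[Proof of Theorem \ref{thm:Hori}]
Let $E$ be the dg algebra
$$E=\cO_{L^\perp}\otimes A\otimes\Lambda,\qquad d_E=\textstyle\sum(\mu_j-a_j)\iota^j.$$
It computes the derived tensor product of $\cO_{L^\perp}$ and $A$ over $\cO_{\wedge^2V}$, so its cohomology is finite over $\cO_{L^\perp}$. We construct equivalences
\begin{equation}\label{eq:chain}
\MF(\Gamma_A)\ \isoto\ D^b(A_L)\ \cong\ D^b(E)\ \xleftarrow{\ \sim\ }\ \MF(\Gamma_B).
\end{equation}
Choose the basis so that $u_1,\dots,u_l$ span $L$. Then $a_j=0$ for $j\le l$, and the other $a_j$ are coordinates on $L^\perp$. So the inclusion $A_L\subset E$ is a quasi-isomorphism, which gives the middle equivalence. The outer two come from Proposition \ref{prop:criterion}.

On the left, take $\cK=\cO_L\otimes A_L$ with differential $\sum_{j\le l}(\mu_j\iota^j+b^j\theta_j)$. Then $\Hom_\Gamma(\cK,F)$ is the ordinary Koszul resolution of $k$ over $k\otimes\cO_L$, and $\Gamma^0=A$ has finite global dimension by Corollary \ref{cor:gldim}.

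On the right, take $\cK=B\otimes_kE$ with differential
$$c+\sigma\big(d_E-\textstyle\sum\nu^j\theta_j\big).$$
Here $c(\beta\otimes\xi)=\sum\beta\beta_i\otimes\alpha_i\xi$. The summand $Be_K\otimes e_KE$ has its parity shifted by $\pi(K)$, and $\sigma=(-1)^{\pi(K)}$ is the resulting sign. By \eqref{eq:csquare} the differential squares to $\sum\mu_j\nu^j-\sum(\mu_j-a_j)\nu^j=W$. Comparing with \eqref{eq:d}, we see that $\Hom_\Gamma(\cK,F)$ is the complex $C$, whatever $L$ may be. So Theorem \ref{thm:exact} supplies the hypothesis. In view of \eqref{eq:dictionary}, the brane categories are equivalent.

It remains to read off the kernel. Let $M\in\MF(\Gamma_A)$. Since $\wedge^\bullet L$ is self-dual up to a shift, the image of $M$ in $D^b(E)$ is a fixed shift of
$$M'=\cO_{L^\perp}\otimes\Lambda\otimes M,\qquad d=1\otimes d_M+\textstyle\sum\big((\mu_j-a_j)\iota^j-b^j\theta_j\big).$$
This is free over $\cO_{L^\perp}$ with finitely generated cohomology, so Lemma \ref{lem:minimal} applies to $N=\cK\otimes_EM'=B\otimes_kM'$. Both gradings are bounded below on $N$, so $N$ is homotopy equivalent to $N_{\min}$. The natural map $M'\to\Psi N_{\min}$ is a quasi-isomorphism, because its composite with $\epsilon$ is one. Hence \eqref{eq:chain} sends $M$ to $N$, up to the fixed shift.

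In geometric terms, $M\mapsto N$ is the Fourier--Mukai functor whose kernel is the vector bundle $\Delta\otimes\Lambda$ with the differential
\begin{equation}\label{eq:kernel}
c+\sigma\sum_j\big((\mu_j-a_j)\,\iota^j-(\nu^j+b^j)\,\theta_j\big).
\end{equation}
This is a factorization of $W-W'$. It is a module over the Koszul algebra of the equations $\mu_j=a_j$, which is the structure sheaf of the derived fibre product over $[\wedge^2V/\C^*]$.
\end{proof}

In $D^b(A_L)$ or $D^b(B_{L^\perp})$, let $\cP$ be the triangulated subcategory generated by the shifts of the modules $A_Le_I$ or $B_{L^\perp}e_I$. Let $\cS$ be the subcategory of objects with finite-dimensional cohomology. It is generated by the simple modules.

\begin{cor}\label{cor:exchange}
We have $D^b(B_{L^\perp})/\cP\cong D^b(A_L)/\cS$ and $D^b(A_L)/\cP\cong D^b(B_{L^\perp})/\cS$.
\end{cor}

\begin{proof}
The first equivalence in \eqref{eq:chain}, with the two sides exchanged, gives $D^b(B_{L^\perp})\cong\MF(\Gamma_B)$. It sends $B_{L^\perp}e_I$ to $N=\cO_{L^\perp}\otimes B_{L^\perp}e_I$. By Proposition \ref{prop:criterion}, the image of $N$ in $D^b(E)\cong D^b(A_L)$ has the cohomology of $k\otimes_BN$. This is the Koszul complex of the origin in $L^\perp$, placed at the vertex $I$. So the image is a simple module, and every simple module arises in this way up to shift. This proves the first equivalence, and the second is symmetric.
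\end{proof}

\section{The projective duality}

From now until Section \ref{sec:even} we assume that $v=2n+1$. Let $Z\subset B$ be the homogeneous coordinate ring of $\Pf_q$, generated in degree $2$. We use the following known facts, and their analogues for $A$.
\begin{itemize}
\item $Z$ is a normal Gorenstein domain, and its canonical module is generated in degree $2qv$ \cite{KL,BH}.
\item $B$ is a non-commutative crepant resolution of $Z$. In particular it is a maximal Cohen--Macaulay $Z$-module \cite[Thm.~1.4.2 and \S6]{SV}.
\end{itemize}
It follows that the trace pairing gives an isomorphism of graded bimodules
\begin{equation}\label{eq:selfdual}
B\cong\RHom_Z(B,Z).
\end{equation}
Indeed, both sides are reflexive modules. Over the forms of rank exactly $2q$, whose complement has codimension at least $2$, the space $\Hom(V,Q)$ is a principal $\Sp(Q)$-bundle. There $B$ is the endomorphism algebra of a vector bundle, so the pairing is perfect.

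Graded $B$-modules obeying the parity rule give sheaves of $B$-modules on $\Pf_q$. The twist by $\cO(1)$ lowers degrees by $2$.

\subsection{Linear sections}

\begin{lem}\label{lem:sections}
For every $L$ we have $D^b(A_L)/\cS\cong\Br(\cX_L^{ss},W')$. If $\Pf_s\cap\P L^\perp$ has the expected dimension, this category is $D^b(\Pf_s\cap\P L^\perp,A|_{\P L^\perp})$. The same statements hold for $B$.
\end{lem}

\begin{proof}
Let $J_t$ be the Koszul complex of the powers $\mu_j^t$ with its last term $\cO$ removed. The map $J_t\to\cO$ is a quasi-isomorphism on $\cX_L^{ss}$. For $M,M'\in\MF(\Gamma_A)$, the \v Cech complex of the cover $\{\mu_j\ne0\}$ shows that the space of morphisms between their restrictions is $\varinjlim_t\Hom(J_t\otimes M,M')$. So restriction identifies $\Br(\cX_L^{ss},W')$ with the Verdier quotient of $\MF(\Gamma_A)$ by those $M$ for which every $M[\mu_j^{-1}]$ is contractible.

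Filter $\End(M)[\mu_j^{-1}]$ by powers of the ideal of the origin in $L$. This filtration is finite in each degree $r$. So $M[\mu_j^{-1}]$ is contractible if and only if $\overline M[\mu_j^{-1}]$ is. This holds for all $j$ exactly when $\overline M\simeq\Psi M$ has finite-dimensional cohomology, which proves the first statement.

Suppose the section has the expected dimension. If $l\le\dim\Pf_s+1$, a basis of $L$ is part of a system of parameters, so it is a regular sequence on the Cohen--Macaulay module $A$. Then $A_L\simeq A/LA$, and the second statement is Serre's description of coherent sheaves. For larger $l$ the section is empty and both categories vanish.
\end{proof}

\subsection{Comparing the two quotients}

We now compare the quotients of one category by $\cS$ and by $\cP$. The argument is Orlov's \cite{Or}; see \cite{BS,BuS} for versions over dg algebras and over a base. We include it because we need both extensions.

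Let $R$ be either $\C$ or $\cO_{\wedge^2V}$. Take $m\le qv$ homogeneous elements of $\wedge^2V\otimes R$, and let $\bB$ be their Koszul dg algebra over $B\otimes R$. The two examples we need are $B_{L^\perp}$, and the Koszul algebra of the single element $W$ over $B\otimes\cO_{\wedge^2V}$. In this subsection \emph{degree} refers to the grading of $B$, with the exterior generators in degree $2$ and $R$ in degree $0$. The usual grading of $R$ is carried along as an auxiliary grading, and all our subcategories are closed under its shifts.

Let $\cD=D^b(\bB)$. Let $\cD_{\ge j}$ and $\cS_j$ consist of the objects with cohomology in degrees $\ge j$ and in degree $j$ respectively. Let $\cP_j$ be generated by the modules $\bB e_I$ with generator placed in degree $j$, where $\pi(I)\equiv j$. Symbols such as $\cS$, $\cP$ and $\cP_{\ge j}$ denote the triangulated subcategories generated by the indicated pieces.

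\begin{prop}\label{prop:orlov}
Put $g=2(qv-m)$. For every integer $i$ there is a subcategory
$$\cW=\langle\cT_{i+g},\ \cP_{i+g-1},\dots,\cP_i\rangle=\langle\cP_{i+g-1},\dots,\cP_i,\ \cT_i\rangle\ \subset\ \cD$$
such that $\cW\to\cD/\cS$ and $\cT_j\to\cD/\cP$ are equivalences.
\end{prop}

\begin{proof}
For every $j$ there are semi-orthogonal decompositions
\begin{equation}\label{eq:sod1}
\cD=\langle\cS_{<j},\cD_{\ge j}\rangle,\qquad\cD_{\ge j}=\langle\cD_{\ge j+1},\cP_j\rangle,\qquad\cD=\langle\cD_{\ge j},\cP_{<j}\rangle.
\end{equation}
The first comes from the submodule $M_{\ge j}\subset M$. The second comes from the map $\bB\otimes_{k\otimes R}M_j\to M$, since $M_j$ is a perfect complex over $k\otimes R$. The third follows by iterating the second. The orthogonality holds because objects of $\cD_{\ge j}$ have semi-free resolutions generated in degrees $\ge j$, and because maps from $\cP_j$ see only degree $j$. The same decompositions exist for right modules.

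Since $Z\otimes R$ is Gorenstein, $\RHom_{Z\otimes R}(-,Z\otimes R)$ is a duality between left and right $\bB$-modules. Let $\mathbb D$ be this functor followed by raising degrees by $2m$. By \eqref{eq:selfdual} and the self-duality of Koszul complexes, $\mathbb D$ takes $\cP_j$ to $\cP_{-j}$. Since $\RHom_Z(\C,Z)$ lies in degree $-2qv$, it takes $\cS_j$ to $\cS_{-j-g}$. Let $\cD^{<j}\subset\cD$ be the image under $\mathbb D$ of the right modules with cohomology in degrees $>-j$. Dualizing \eqref{eq:sod1} gives
\begin{equation}\label{eq:sod2}
\cD=\langle\cD^{<j},\cS_{\ge j-g}\rangle,\qquad\cD^{<j+1}=\langle\cP_j,\cD^{<j}\rangle,\qquad\cD=\langle\cP_{\ge j},\cD^{<j}\rangle.
\end{equation}

Now put
$$\cW=\cD_{\ge i}\cap\cD^{<i+g}\qquad\text{and}\qquad\cT_j=\cD_{\ge j}\cap\cD^{<j}.$$
A two-term decomposition restricts to any triangulated subcategory that contains one of its terms. So the first and third decompositions in \eqref{eq:sod1} and \eqref{eq:sod2} combine to give
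$$\cD=\langle\cS_{<i},\cW,\cS_{\ge i}\rangle=\langle\cP_{\ge j},\cT_j,\cP_{<j}\rangle.$$
This identifies the two quotients. The middle decompositions give
$$\cD_{\ge i}=\langle\cD_{\ge i+g},\cP_{i+g-1},\dots,\cP_i\rangle,\qquad\cD^{<i+g}=\langle\cP_{i+g-1},\dots,\cP_i,\cD^{<i}\rangle.$$
The $\cP_j$ listed here lie in $\cW$, so both of these restrict to $\cW$.
\end{proof}

\subsection{Proof of homological projective duality}

We prove the four parts of Theorem \ref{thm:HPD}, leaving (2) until last.

\begin{proof}[Proof of \textup{(1)}]
Take $R=\C$ and $m=0$. Fix any integer $i_0$ and put $\cB=\langle\cP_{i_0+1},\cP_{i_0}\rangle$, so that
$$\cB(t)=\langle\cP_{i_0+1-2t},\cP_{i_0-2t}\rangle.$$
By Corollary \ref{cor:gldim} we have $\cD/\cP=0$. So Proposition \ref{prop:orlov} decomposes $D^b(\Pf_q,B)$ into $qv$ consecutive twists of $\cB$. The other side is symmetric.
\end{proof}

For general $m$ the algebras $\bB$ and $B\otimes R$ agree in degrees $0$ and $1$. Hence extension of scalars from $B\otimes R$ to $\bB$, which is derived restriction to the section, is an equivalence on each block $\langle\cP_{j+1},\cP_j\rangle$. We may therefore group the $\cP_j$ in Proposition \ref{prop:orlov} into any $qv-m$ consecutive twists of $\cB$, or of $\cB\boxtimes D^b(R)$.

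\begin{proof}[Proof of \textup{(3)}]
By Lemma \ref{lem:sections} it is enough to decompose $D^b(B_{L^\perp})/\cS$ and $D^b(A_L)/\cS$. Note that $l+l'=\binom v2=sv+qv$.

If $l'\le qv$, put $\cC_L=D^b(A_L)/\cS$. The second decomposition then has no other terms. Corollary \ref{cor:exchange} identifies $\cC_L$ with $D^b(B_{L^\perp})/\cP$, so the first decomposition is the first formula of Proposition \ref{prop:orlov}. If $l\le sv$, put $\cC_L=D^b(B_{L^\perp})/\cS$ and apply the second formula to $A_L$.
\end{proof}

\begin{proof}[Proof of \textup{(4)}]
The equivalence is part (3). The Bertini theorem of \cite{RSV} says that a non-commutative crepant resolution restricts to one on a general hyperplane section, and we apply it repeatedly. We have $\dim\Pf_s=sv+2qs-1$ and $\omega_{\Pf_s}=\cO(-sv)$. So $\Pf_s\cap\P L^\perp$ has dimension $2qs-1$ and trivial dualizing sheaf.

The self-duality \eqref{eq:selfdual} survives cutting by a regular sequence, so it holds for $A'=A|_{\P L^\perp}$. All bounded complexes $M,N$ of coherent $A'$-modules are locally perfect. Hence $R\mathcal Hom_{A'}(M,N)$ and $R\mathcal Hom_{A'}(N,M)$ are dual complexes of $\cO$-modules. Serre duality on the section now gives the Calabi--Yau property.
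\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Take $L=0$ and $R=\cO_{\wedge^2V}$, and let $\bB$ be the Koszul algebra of $W\in\Gamma_B=B\otimes R$. Since $W$ is not a zero divisor, $\bB$ is quasi-isomorphic to $H=\Gamma_B/(W)$.

The theorem of Eisenbud and Buchweitz \cite{Ei,Bu} (see \cite[\S3]{Or} for the graded form) applies to a central non-zero-divisor in a Noetherian algebra of finite global dimension. It says that taking cokernels gives an equivalence
$$\MF(\Gamma_B)\isoto D^b(H)/\cP.$$
Indeed, the right-hand side is the stable category of modules $M$ with $\Ext_H^{>0}(M,H)=0$. Since $\Ext^i_H(M,H)\cong\Ext^{i+1}_{\Gamma_B}(M,\Gamma_B)$, these are the $H$-modules of projective dimension at most one over $\Gamma_B$, that is, the cokernels of factorizations. In our conventions we take the cokernel of $d$ from the part with $p$ odd to the part with $p$ even. The degree is then $r$, and $p$ is the auxiliary grading.

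Combining this with \eqref{eq:chain} and Proposition \ref{prop:orlov}, we get
\begin{equation}\label{eq:universal}
D^b(H)/\cS\cong\big\langle\cT,\ \cB(1)\boxtimes D^b(R),\dots,\cB(qv-1)\boxtimes D^b(R)\big\rangle,
\end{equation}
and an equivalence $D^b(A)\cong\cT\subset D^b(H)$. This equivalence commutes with auxiliary shifts and with multiplication by elements of $R$, since each of its steps does. For the step $D^b(A)\cong D^b(E)$, use the quasi-isomorphism of $R$-algebras $E\to A$ sending $a_j$ to $\mu_j$.

Next we produce a kernel. Let $\cE\in\cT$ be the image of the projective generator $\bigoplus_IAe_I$, represented by a semi-free $\bB$-module. Its endomorphisms of all auxiliary degrees form a dg $R$-algebra, whose cohomology is the $R$-algebra $A^{op}$ in cohomological degree zero. Let $A''$ be its truncation to cohomological degrees $\le0$. Then $\cE$ is a module over the first of the dg algebras
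$$\bB\otimes_RA''\ \longrightarrow\ \bB\otimes_RA^{op}\ \longrightarrow\ H\otimes_RA^{op}.$$
Both arrows are quasi-isomorphisms. For the first, $\bB$ is a bounded complex of free $R$-modules. For the second, $\sum\nu^j\mu_j$ is not a zero divisor in $B\otimes A^{op}$. So $\cE$ lifts to $D^b(H\otimes_RA^{op})$. The functor $\cE\otimes_A^L-$ is fully faithful on the projective modules, which generate $D^b(A)$, and their images generate $\cT$. It is therefore an equivalence $D^b(A)\to\cT$.

Finally, $D^b(H)/\cS$ is the derived category of $\C^*$-equivariant coherent $B$-modules on the hypersurface $\{W=0\}\subset\Pf_q\times\wedge^2V$. Remove the origin of $\wedge^2V$. This category restricts onto $D^b(\cH,B)$, and $\cE$ becomes a kernel on $\Pf_s\times_\P\cH$. Morphisms after restriction are computed from the graded $R$-modules of morphisms before restriction, by the \v Cech complex of the cover $\{a_j\ne0\}$. The components of \eqref{eq:universal} are stable under auxiliary shifts, and their embeddings are $R$-linear. So semi-orthogonality and full faithfulness persist, and \eqref{eq:universal} restricts to the decomposition in (2).
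\end{proof}

\section{Even dimensions}\label{sec:even}

The varieties $\Pf_s$ and $\Pf_q$ are also projectively dual when $v=2s+2q$. In this case $A$ and $B$ need not be Cohen--Macaulay, and \cite[\S5]{RS} obtains the equivalence of brane categories only over the bivectors of rank at least $2s$. Our Section 3 never uses the Cohen--Macaulay property, so Theorem \ref{thm:Hori} gives the equivalence over the whole of $\wedge^2V$.

Section 4 does use this property, and we make no independent claim about HPD in even dimensions. However, \cite[\S5]{RS} identifies the HP dual of $(\Pf_q,B)$ with the restriction of $\Br(\cY_{\wedge^2V},W)$ to $\wedge^2V\setminus0$, using a window theorem from the addendum \cite{RSadd}. Granting that result, Theorem \ref{thm:Hori} shows that the HP dual is $(\Pf_s,A)$ in even dimensions as well.

\end{document}
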